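\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Rudnev's sum-product type estimates]
{A short self-contained proof of\\ Rudnev's sum-product type estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Rudnev's four sum-product type estimates for complex numbers from
scratch in about two pages. The proof uses H\"older's inequality and the fact
that the longest side of a triangle faces an angle of at least $60^\circ$.
It quotes no incidence theorem, uses no dyadic pigeonholing or energy
decomposition, and treats products and ratios together. We also give a
half-page proof of Shakan's bound $|A-A||A/A|\gtrsim|A|^{13/5}$, valid over $\C$.
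\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\C$ be a finite set of size $n\ge2$. We write
$\alpha\lesssim\beta$ if $\alpha\le C_1(\log 2n)^{C_2}\beta$ with absolute
constants $C_1,C_2$. The main theorem of Rudnev \cite{R} states that
\begin{equation}\label{rudnev}
\begin{aligned}
|A-A|+|A/A|&\gtrsim n^{1+9/31},\qquad & |A-A|+|AA|&\gtrsim n^{1+11/39},\\
|A+A|+|A/A|&\gtrsim n^{1+15/53},\qquad & |A+A|+|AA|&\gtrsim n^{1+19/69}.
\end{aligned}
\end{equation}
We prove it in the following form.

\begin{theorem}\label{main}
Let $\Pi$ be either $AA$ or $A/A$. Then
\[
|A-A|^{22}\,|\Pi|^{9}\gtrsim n^{40}
\qquad\text{and}\qquad
|A+A|^{38}\,|\Pi|^{15}\gtrsim n^{68}.
\]
In particular, $|A-A|+|\Pi|\gtrsim n^{1+9/31}$ and
$|A+A|+|\Pi|\gtrsim n^{1+15/53}$.
\end{theorem}

Since $9/31>11/39$ and $15/53>19/69$, this contains all of \eqref{rudnev} and
improves its right-hand column.

\subsection*{Previous results and proofs}
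Rudnev applies an inequality of Schoen and Shkredov \cite{SS} to a popular
subset of $A\times A$. He needs the full complex Szemer\'edi--Trotter theorem
\cite{T}, a weighted version of it, and a dyadic analysis of the weights.
Product sets require a further pigeonholing and a further incidence lemma.

Konyagin and Rudnev \cite{KR} raised both sum set exponents to $4/3$, extending
Solymosi's theorem \cite{So3} to $\C$ by means of minimum spanning trees. For
difference sets they kept the original argument. Basit and Lund \cite{BL}
obtained $4/3+c$ for sums and products in $\C$; for the current real bounds see
\cite{C,ZWZ}. For $A\subset\R$, Shakan \cite{Sh} improved $9/31$ and $11/39$ to
$3/10$ and $7/24$, and Xue \cite{X} improved them to $15/49$ and $105/347$.
Both use Szemer\'edi--Trotter and iterative energy decompositions of $A$.
Lewko \cite{Le} recently gave a polynomial proof of Szemer\'edi--Trotter that
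works over $\C$.

The shortest route to \eqref{rudnev} that we can assemble from the literature
has three parts: the complex Szemer\'edi--Trotter theorem, a third energy bound
of Xue \cite[Section~3]{X} transferred from $\R$ to $\C$, and Li's form
\cite{Li} of the Schoen--Shkredov inequality. Xue's proof of his bound
pigeonholes dyadically twice and then treats two ranges separately. One range
uses an eight-variable estimate of Murphy, Roche-Newton and Shkredov \cite{MRS}.
The other uses an asymmetric version of that estimate, which he derives from a
four-case incidence count and another summation over level sets.

\subsection*{What is new}
We claim no record exponent. The contribution is in the proofs.
\begin{enumerate}
\item We prove Xue's bound (Lemma~\ref{energy}) over $\C$ by one count of
collinear triples. This removes both eight-variable estimates and all the
pigeonholing. It is the main simplification.
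\item That count involves only Cartesian products, so the incidence input can be
proved directly (Lemma~\ref{lines}). The nearest neighbour idea is Solymosi's
\cite{So2}, and the bound is known \cite{So1,SoT}. Our version of the argument
is a single application of H\"older's inequality.
\item In Section~\ref{second}, which is not needed for Theorem~\ref{main}, we
deduce Shakan's exponent $3/10$ directly from Lemma~\ref{lines}, with no
decomposition of $A$.
\end{enumerate}
The argument of Section~\ref{finish} is that of Schoen--Shkredov \cite{SS} and
Li \cite{Li}, phrased in terms of triples as in \cite{RS}. We give it in full.
No cited result is used in any proof.

\subsection*{Conventions}
Deleting $0$ from $A$ changes $n$ by a factor of at most $2$ and enlarges none
of the sets above, so we assume $0\notin A$. The case of one remaining element
is trivial. We put $r_{A-B}(x)=\#\{(a,b)\in A\times B: a-b=x\}$. A \emph{line}
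always means a set $\{(x,\lambda x+\mu):x\in\C\}\subset\C^2$ with
$\lambda\neq0$.

\section{Lines in a Cartesian product}

\begin{lemma}\label{lines}
Let $X,Y\subset\C$ be finite and nonempty, and let
$k(\ell)=|\ell\cap(X\times Y)|$. Then
\[
\sum_{\ell:\ k(\ell)\ge2}k(\ell)^3\le 36\,|X|^2|Y|^2(1+\log|X|)(1+\log|Y|).
\]
\end{lemma}

\begin{proof}
For each $x\in X$, list the other points of $X$ in order of distance from $x$,
breaking ties arbitrarily. Let $\rho_X(x,x')\in\{1,\dots,|X|-1\}$ be the
position of $x'$ in this list. Define $\rho_Y$ in the same way.

Suppose that $Z\subset X$ has at least two points, and for each $z\in Z$ let
$z'$ be a nearest other point of $Z$. We claim that
\begin{equation}\label{six}
\sum_{z\in Z}\rho_X(z,z')\le6|X|.
\end{equation}
Indeed, $\rho_X(z,z')\le|X\cap D_z|$, where $D_z=\{w:0<|w-z|\le|z'-z|\}$. If
$w\in D_{z_1}\cap D_{z_2}$ with $z_1\ne z_2$, then
$|z_1-z_2|\ge|w-z_i|>0$ for $i=1,2$, so the angle $z_1wz_2$ is at least
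$60^\circ$. Hence each $w$ lies in at most six of the sets $D_z$, which proves
\eqref{six}.

Now fix a line with $k(\ell)\ge2$. For each point $(x,y)$ of
$\ell\cap(X\times Y)$, choose a nearest other point $(x',y')$ of this set. The
map $x\mapsto\lambda x+\mu$ multiplies all distances by $|\lambda|$, so
\eqref{six} applies in both coordinates. By H\"older's inequality, with sums
over the $k(\ell)$ points $(x,y)$,
\begin{align*}
k(\ell)^3&\le\Big(\sum\rho_X(x,x')\Big)\Big(\sum\rho_Y(y,y')\Big)
\sum\frac1{\rho_X(x,x')\rho_Y(y,y')}\\
&\le36\,|X||Y|\sum\frac1{\rho_X(x,x')\rho_Y(y,y')}.
\end{align*}
Sum this over $\ell$. Two points determine a line, so each quadruple
$(x,x',y,y')$ occurs at most once. The lemma follows because
$\sum_{x\ne x'}1/\rho_X(x,x')\le|X|(1+\log|X|)$, and likewise for $Y$.
\end{proof}

We only apply the lemma with $|X|,|Y|\le n^3$, so the logarithms are absorbed
by $\lesssim$.

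\section{The third energy}

The family of lines below comes from Solymosi \cite{So1}. Counting collinear
triples to bound products goes back to Elekes and Ruzsa \cite{ER}, and the
trivial bound $|A/A|\le n^2$ also plays a role in \cite{X}.

\begin{lemma}\label{energy}
If $B\subset\C$ and $n\le|B|\le n^2$, then
$\sum_x r_{A-B}(x)^3\lesssim|\Pi|^{3/4}|B|^{5/2}$.
\end{lemma}

\begin{proof}
Let $r_1\ge r_2\ge\cdots$ be the nonzero values of $r_{A-B}$, listed with
multiplicity. There are at most $n^3$ of them, so it suffices to show that
$r_j^3\lesssim|\Pi|^{3/4}|B|^{5/2}/j$ for each $j$.

Let $X$ be a set of $j$ points at which $r_{A-B}\ge r_j$. Then $x+b\in A$ for at
least $jr_j$ pairs $(x,b)\in X\times B$. This statement is symmetric in $X$ and
$B$, so rename these two sets $U$ and $V$, with $|U|\le|V|$. Putting
$A_u=A\cap(u+V)$, we have
\[
\sum_{u\in U}|A_u|\ge jr_j,\qquad |U|\le|B|\le|V|,\qquad |U||V|=j|B|.
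\]

Let $\cL$ be the set of lines with slope in $A/A$, and write
$k_Y(\ell)=|\ell\cap(Y\times Y)|$. At most $n^2$ lines of $\cL$ pass through any
point, so at most $n^2|Y|^2$ of them have $k_Y(\ell)=1$. Lemma~\ref{lines}
therefore gives $\sum_{\cL}k_Y^3\lesssim|Y|^4+n^2|Y|^2$. As $n\le|B|$, we get
\begin{equation}\label{cubes}
\sum_{\ell\in\cL}k_{-U}(\ell)^3\lesssim|U|^2|B|^2,\qquad
\sum_{\ell\in\cL}k_V(\ell)^3\lesssim|V|^4.
\end{equation}

Given $u,u'\in U$, consider the equation
\[
a'/a=c'/c,\quad\text{or equivalently}\quad ca'=ac',
\qquad a,c\in A_u,\quad a',c'\in A_{u'}.
\]
By Cauchy--Schwarz it has at least $|A_u|^2|A_{u'}|^2/|\Pi|$ solutions, for
either choice of $\Pi$. For each solution, the three points
\[
(-u,-u'),\qquad(a-u,\ a'-u'),\qquad(c-u,\ c'-u')
\]
lie on a line of slope $a'/a$, which belongs to $\cL$. The first point is in
$(-U)\times(-U)$, and the other two, which may coincide, are in $V\times V$.
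Together they determine $u,u',a,a',c,c'$. Hence, by Cauchy--Schwarz, H\"older
and \eqref{cubes},
\[
\frac{(jr_j)^4}{|U|^2|\Pi|}
\le\frac1{|\Pi|}\Big(\sum_{u\in U}|A_u|^2\Big)^2
\le\sum_{\ell\in\cL}k_{-U}(\ell)\,k_V(\ell)^2
\lesssim\big(|U|^2|B|^2\big)^{1/3}|V|^{8/3}.
\]
Thus
$(jr_j)^4\lesssim|\Pi||B|^{2/3}(|U||V|)^{8/3}=|\Pi||B|^{10/3}j^{8/3}$.
Raising this to the power $3/4$ gives the required bound on $r_j^3$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{finish}

Fix a sign and let $S=A\pm A$, so that $n\le|S|\le n^2$. Write $r=r_{A-A}$,
$E_q=\sum_x r(x)^q$ and $Q=|\Pi|^{3/4}$. Lemma~\ref{energy} gives
\begin{equation}\label{two}
E_3\lesssim Qn^{5/2},\qquad \sum_x r_{A-S}(x)^3\lesssim Q|S|^{5/2}.
\end{equation}

Map $A^3$ to $S^2$ by $(a,b,c)\mapsto(s,s')=(a\pm c,\,b\pm c)$, and let
$h(s,s')$ be the size of the fibre over $(s,s')$. Two triples have the same
image exactly when $a-a'=b-b'=\pm(c'-c)$, so $\sum h^2=E_3$. Since $s-s'=a-b$,
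Cauchy--Schwarz gives
\[
nE_{3/2}=\sum_{a,b,c\in A}r(a-b)^{1/2}
=\sum_{s,s'\in S}h(s,s')\,r(s-s')^{1/2}
\le E_3^{1/2}\Big(\sum_{s,s'\in S}r(s-s')\Big)^{1/2}.
\]
The last sum counts the solutions of $a-s=b-s'$, so it equals
$\sum_x r_{A-S}(x)^2$. By Cauchy--Schwarz its square is at most
$n|S|\sum_x r_{A-S}(x)^3$. Taking fourth powers and using \eqref{two}, we obtain
$n^4E_{3/2}^4\lesssim Q^2n^5\cdot n|S|\cdot Q|S|^{5/2}$, that is,
\begin{equation}\label{key}
E_{3/2}^4\lesssim Q^3n^2|S|^{7/2}.
\end{equation}

If $S=A-A$, then $n^2=E_1\le|S|^{1/3}E_{3/2}^{2/3}$ by H\"older. Taking sixth
powers and using \eqref{key} gives
\[
n^{10}\lesssim Q^3|S|^{11/2}.
\]
If $S=A+A$, note that $E_2$ counts the solutions of $a+b=a'+b'$ in $A$. So
$n^4/|S|\le E_2\le E_{3/2}^{2/3}E_3^{1/3}$ by Cauchy--Schwarz and H\"older.
Taking sixth powers and using \eqref{two} and \eqref{key} gives
\[
n^{17}\lesssim Q^5|S|^{19/2}.
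\]
Since $Q^4=|\Pi|^3$, the fourth powers of these two inequalities are the two
assertions of Theorem~\ref{main}. \qed

\section{A still shorter proof for differences and ratios}\label{second}

The proof of \eqref{rudnev} is now complete. Its first estimate has a second
proof, which uses only Lemma~\ref{lines} and replaces $9/31$ by $3/10$. For real
sets the result is due to Shakan \cite{Sh}. The lines are those of Elekes
\cite{E}.

\begin{theorem}
$|A-A|\,|A/A|\gtrsim n^{13/5}$.
\end{theorem}

\begin{proof}
Let $D=A-A$, $R=A/A$ and $T=\{(a,b,c)\in A^3:a\ne b\}$, so that $|T|\ge n^3/2$.
With $t\in\C$ and $\lambda\in\C\setminus\{0\}$, define four positive functions
on $T$:
\begin{align*}
f&=\#\{t: a+t,\ b+t,\ c+t\in A\},& F&=\#\{t: a+t,\ b+t\in D\},\\
g&=\#\{\lambda:\lambda a,\ \lambda b,\ \lambda c\in A\},&
G&=\#\{\lambda:\lambda a,\ \lambda b\in R\}.
\end{align*}
On the triples with a given difference $a-b=d$ we have $F=r_{D-D}(d)$. The sum
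of $1/f$ over these triples is the number of their translation classes. This is
at most $r_{D-D}(d)$, because a class is determined by the pair
$(a-c,b-c)\in D^2$. The same argument works multiplicatively, so
\[
\sum_T\frac1{fF}\le|D|,\qquad \sum_T\frac1{gG}\le|R|.
\]

The lines $\{(z+t,\lambda z):z\in\C\}$ are distinct for distinct $(t,\lambda)$.
The sum $\sum_T fg$ counts choices of such a line and of a triple in $T$ for
which $z=a,b,c$ all give points of $A\times A$. The first two of these points
are distinct, so Lemma~\ref{lines} gives
\[
\sum_T fg\lesssim n^4.
\]
Next let $m(t,\lambda)=\#\{z\in A:(z+t,\lambda z)\in D\times R\}$, so that
$\sum m=n|D||R|$. By Cauchy--Schwarz and Lemma~\ref{lines},
\[
\sum_T FG=n\sum m(m-1)
\le n\Big(\sum m\Big)^{1/2}\Big(\sum_{m\ge2}m^3\Big)^{1/2}
\lesssim(n|D||R|)^{3/2}.
\]
The four summands $1/(fF)$, $1/(gG)$, $fg$ and $FG$ have product $1$. H\"older's
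inequality therefore gives
$|T|^4\lesssim|D|\cdot|R|\cdot n^4\cdot(n|D||R|)^{3/2}$, and so
$(|D||R|)^{5/2}\gtrsim n^{13/2}$.
\end{proof}

\end{document}
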